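# Sharp scattering for the focusing mass-critical NLS on $\mathbb R^d\times\mathbb T$: the full mass range in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove scattering below the ground states for the focusing mass-critical Schrödinger equation on $\mathbb R^d\times\mathbb T$, for every $d\ge1$ and every mass below $2\pi\|Q\|_2^2$. This was known only for $d=2$ and masses below $\pi\|Q\|_2^2$. In particular, the gap between the global existence and scattering thresholds in earlier work on the cubic equation on $\mathbb R^2\times\mathbb T$ disappears. The result follows from a sharp scattering criterion with no restriction on the energy, which also applies to a class of data at and above the ground state energy.

## 1. Introduction

Let $d\ge1$, $\mathbb T=\mathbb R/2\pi\mathbb Z$, $q=4/d$ and $p=2+q$. We study
$$i\partial_tu+\Delta u+\partial_y^2u=-|u|^qu,\qquad u(0)=u_0\in H^1(\mathbb R^d_x\times\mathbb T_y).\tag{NLS}$$
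Throughout, $\nabla$ and $\Delta$ act in $x$ only. Put
$$M(f)=\|f\|_2^2,\qquad X(f)=\|\nabla f\|_2^2,\qquad Y(f)=\|\partial_yf\|_2^2,$$
$$K(f)=X(f)-\tfrac2p\|f\|_p^p,\qquad E(f)=\tfrac12\big(K(f)+Y(f)\big).$$
The mass $M$ and the energy $E$ are conserved. Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{1+q}$ on $\mathbb R^d$, and set
$$c_Q=2\pi\|Q\|_{L^2(\mathbb R^d)}^2,\qquad m_c=\inf\{E(f):M(f)=c,\ K(f)=0\}\quad(0<c<c_Q).$$
A solution *scatters forward* if it is forward global and $e^{-it(\Delta+\partial_y^2)}u(t)$ converges in $H^1$ as $t\to\infty$.

### Previous results

* For $d=2$, Luo [1] proved global existence when $c=M(u_0)<c_Q$, $2E(u_0)<\Gamma(c)$ and $Y(u_0)<\Gamma(c)$. The function $\Gamma$ comes from a Gagliardo–Nirenberg inequality, which also gives $\Gamma(c)\le2m_c$. His main theorem is scattering under the further restriction $c<c_Q/2$.
* Luo [2] proved global existence for all $d$ when $c<c_Q$, $E(u_0)<m_c$ and $K(u_0)>0$. If instead $K(u_0)<0$ and $xu_0\in L^2$, he proved finite-time blow-up. He obtained scattering **only for $d=2$ and $c<c_Q/2$**, and explicitly left the quintic equation on $\mathbb R\times\mathbb T$ open. To my knowledge this is the best previous scattering theorem for general large data.
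* Luo [3] proved that $m_c$ is attained by a standing wave for every $c\in(0,c_Q)$.
* The number $c_Q/2$ is the sharp mass threshold of the resonant system that describes large-scale solutions when $d=2$ [1, 4]. The endpoint mass for that system is treated in [5].

### New results

In Theorems 1–3, $d\ge1$ is arbitrary and $u$ is a maximal solution of (NLS) on $(T_-,T_+)$ with mass $c\in(0,c_Q)$.

**Theorem 1.** *If $\limsup_{t\uparrow T_+}Y(u(t))<2m_c$, then $T_+=\infty$ and $u$ scatters forward.*

**Theorem 2.** *Suppose $E(u_0)<m_c$. If $K(u_0)>0$, then $u$ scatters in both time directions. Otherwise it scatters in neither.*

**Theorem 3.** *Suppose $xu_0\in L^2$, and let $\mathcal V(t)=\|xu(t)\|_2^2$. Then $u$ scatters forward if*
$$Y(u_0)<2m_c,\qquad\mathcal V'(0)\ge0,\qquad E(u_0)\le m_c+\frac{\mathcal V'(0)^2}{32\,\mathcal V(0)}.$$

By Theorem 2, every global solution furnished by the theorems of [1, 2] quoted above scatters. Theorem 1 is sharp: the standing waves of [3] have $Y=2m_c$, and $e^{it}Q(x)$ has mass $c_Q$ and $Y=0$. Theorem 3 covers, for example, $u_0=e^{i\alpha|x|^2}f$ for every $\alpha\ge0$ and every real $f$ of mass $c$ and finite variance with $E(f)\le m_c$ and $K(f)>0$. We do not classify all solutions with $E=m_c$.

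### Method

Large-scale solutions are governed by an averaged equation, which conserves $Y$ as well as $M$. Bounds on $M$ and $Y$ alone imply coercivity, and both quantities are invariant under $e^{is\partial_y^2}$. Hence coercivity survives averaging, also for masses above $c_Q/2$. We prove scattering for the averaged equation under these two bounds in all dimensions, including those in which the nonlinearity is not a polynomial.

The role of a resonant limit equation was identified by Hani and Pausader [6]. Our compactness argument adapts ideas of Bourgain, Kenig–Merle and Killip–Visan [7]. The rigidity argument follows Dodson's strategy [8]: a long-time estimate, a truncated interaction Morawetz inequality, and a smoothing of the frequency scale. Interaction Morawetz inequalities originate in [9]; a convex weight with moving radius is also used in [10]. We prove the long-time estimate directly, using differences and moving weights inspired by Planchon and Vega [11]. A different recent approach to the planar mass-critical theory appears in [12]; we do not use it. Theorem 3 follows from Theorem 1 by an argument of Duyckaerts and Roudenko [13].

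Let $P_{\le\lambda}$ be a smooth radial frequency cutoff in $x$, with symbol in $[0,1]$, equal to $1$ for $|\zeta|\le\lambda$ and to $0$ for $|\zeta|\ge2\lambda$. Write $f_{\le\lambda}=P_{\le\lambda}f$ and $f_{>\lambda}=P_{>\lambda}f=f-f_{\le\lambda}$. We use the following known results.

**(A)** The function $c\mapsto m_c$ is nonincreasing and lower semicontinuous on $(0,c_Q)$ ([2]; restated in [3, Lemma 2.1]).

**(B)** (Strichartz estimates and local smoothing [14].) If $(i\partial_t+\Delta)f=g$ on an interval $J\ni t_0$, then
$$\|f\|_{L^\infty_tL^2_x\cap\mathcal Z}\lesssim\|f(t_0)\|_2+\|g\|_{\mathcal Z'}$$
for $\mathcal Z=L^p_{t,x}$, and also for $\mathcal Z=L^2_tL_x^{2d/(d-2)}$ if $d\ge3$. Moreover,
$$\|f_{>\lambda}\|_{L^2(J\times\{|x|<R\})}\lesssim_R\lambda^{-1/2}\big(\|f(t_0)\|_2+\|g\|_{L^{p'}_{t,x}}\big).$$
By Minkowski's inequality these estimates hold for Hilbert-space-valued functions.

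**(C)** (Profile decomposition [15].) A *symmetry* is a map $(\mathsf gf)(x)=N^{d/2}e^{ix\cdot\xi}f(N(x-x_0))$. Along a subsequence, a bounded sequence in $L^2(\mathbb R^d)$ can be written as $f_n=\sum_{j\le l}\mathsf g_n^je^{is_n^j\Delta}\phi^j+r_n^l$, where
$$e^{-is_n^j\Delta}(\mathsf g_n^j)^{-1}f_n\rightharpoonup\phi^j,\qquad\lim_{l\to\infty}\limsup_{n\to\infty}\|e^{it\Delta}r_n^l\|_{L^p_{t,x}}=0.$$

## 2. Coercivity

**Lemma 2.1.** *Let $0<c<c_Q$ and $0<b<2m_c$. There are $c'>c$, $b'>b$ and $\theta\in(0,1)$ such that*
$$\tfrac2p\|f\|_p^p\le\theta X(f)\quad\text{whenever }f\in H^1,\ M(f)\le c',\ Y(f)\le b'.\tag{2.1}$$

*Proof.* By (A), choose $\tau>1$ with $\tau^2c<c_Q$ and $\tau^2b<2m_{\tau^2c}$. If $M(g)\le\tau^2c$ and $Y(g)\le\tau^2b$, then $K(g)\ge0$. Otherwise $K(sg)=0$ for some $s\in(0,1)$, and
$$\tau^2b\ge Y(sg)=2E(sg)\ge2m_{M(sg)}\ge2m_{\tau^2c},$$
a contradiction. Now take $c'=\tau c$, $b'=\tau b$, $g=\tau^{1/2}f$ and $\theta=\tau^{-q/2}$. ∎

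Fix these constants until Section 8. Call $f$ *admissible* if $M(f)\le c'$ and $Y(f)\le b'$.

## 3. The averaged equation and the local theory

We regard functions of $(x,y)$ as functions of $x$ with values in functions on $\mathbb T$. Write $|a|_s=\|a\|_{H^s(\mathbb T)}$, $|a|_*=|a|_{3/4}$ and $\langle a,a'\rangle=\int_{\mathbb T}a\overline{a'}$. The group $U_s=e^{is\partial_y^2}$ is $2\pi$-periodic. Define
$$F_s(a)=U_{-s}\big(|U_sa|^qU_sa\big),\qquad G_s(a)=\int_{\mathbb T}|U_sa|^p\,dy,$$
and let $F,G$ be their averages over $s\in[0,2\pi]$. With $v=U_{-t}u$, equation (NLS) becomes
$$i\partial_tv+\Delta v=-F_t(v).\tag{W}$$
Time translates of its solutions will also be called solutions of (W). The averaged equation is
$$i\partial_tv+\Delta v=-F(v).\tag{R}$$
For $d=2$ this is the resonant system of [1, 4]. It is invariant under $v(t)\mapsto\overline{v(-t)}$.

Let $(\mathcal F,\mathcal G)$ denote $(F_s,G_s)$ or $(F,G)$. Then $\mathcal F$ commutes with multiplication by unimodular constants, and
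$$\langle\mathcal F(a),a\rangle=\mathcal G(a),\qquad d\mathcal G(a)h=p\operatorname{Re}\langle\mathcal F(a),h\rangle,\qquad|a|_0^p\lesssim\mathcal G(a)\lesssim|a|_*^p.$$
The embedding $H^{3/4}(\mathbb T)\subset L^\infty$ and the description of $H^{3/4}$ by differences give
$$|\mathcal F(a)|_s\lesssim|a|_*^q|a|_s\quad(s=0,\tfrac34,1),\qquad|\mathcal F(a)-\mathcal F(a')|_0\lesssim(|a|_*+|a'|_*)^q|a-a'|_0.\tag{3.1}$$
Differentiating $G(U_sa)=G(a)$ for smooth $a$, and using the continuity of $F$ on $H^1(\mathbb T)$, gives
$$\operatorname{Im}\langle\partial_yF(a),\partial_ya\rangle=0\qquad(a\in H^1(\mathbb T)).\tag{3.2}$$

Given a time $t_0$ and a symmetry $\mathsf g$, define the solution $v^\sharp$ *in the frame* $(t_0,\mathsf g)$ by
$$v(t_0+t,x)=N^{d/2}e^{i(x\cdot\xi-t|\xi|^2)}\,v^\sharp\big(N^2t,N(x-x_0-2t\xi)\big).$$
Then $v^\sharp(0)=\mathsf g^{-1}v(t_0)$. A change of frame preserves (R). In (W) it replaces $F_t$ by $F_{t_0+N^{-2}t}$. The estimates of this section hold uniformly for all these equations.

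Set
$$\mathcal E_0=L^2_xH^1_y,\qquad\mathcal E_1=H^1_{x,y},\qquad\mathcal S_0=L^p_{t,x}H^1_y,\qquad\|v\|_{\mathcal S_1}=\|v\|_{\mathcal S_0}+\|\nabla v\|_{L^p_{t,x}L^2_y},$$
$$S_J(v)=\big\||v|_*\big\|_{L^p(J\times\mathbb R^d)}.$$
Let $(\mathcal E,\mathcal S)$ be $(\mathcal E_0,\mathcal S_0)$ or $(\mathcal E_1,\mathcal S_1)$. Solutions are understood to lie in $C_t\mathcal E\cap\mathcal S$ on compact time intervals. By (B) and (3.1), the usual contraction argument [16], in the metric of $L^p_{t,x}L^2_y$, gives unique maximal solutions with the following properties.

1. There is $\eta_0\in(0,\frac14)$ such that, if the free evolution of the data has $S_J\le\eta_0$, then $v$ exists on $J$ and $S_J(v)\le2\eta_0$.
2. If $S_J(v)\le B$, then $\|v\|_{L^\infty\mathcal E\cap\mathcal S(J)}\le C(B)\|v(t_0)\|_{\mathcal E}$ for $t_0\in J$.
3. If $S_{[t_0,T_+)}(v)<\infty$, then $T_+=\infty$ and $e^{-it\Delta}v(t)$ converges in $\mathcal E$.

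Splitting at frequency $\lambda$ and using $\mathcal E_1\subset H_x^{1/4}H_y^{3/4}$ gives
$$S_J(e^{it\Delta}f)\lesssim\big(|J|^{1/p}\lambda^{d/(d+2)}+\lambda^{-1/4}\big)\|f\|_{\mathcal E_1}.$$
So a solution that stays bounded in $\mathcal E_1$ is global.

All these equations conserve $M$. By (3.2), equation (R) also conserves $Y$. For $\mathcal E_1$ data it conserves
$$K_{\rm av}(v)=X(v)-\tfrac2p\int G(v)\,dx.$$
To justify this, replace $F(v)$ by $P_{\le\lambda}F(v_{\le\lambda})$. The regularized equation conserves $X(v)-\frac2p\int G(v_{\le\lambda})$. On a short interval its solutions are bounded in $\mathcal E_1$ and converge to $v$ in $C_tL^2_{x,y}$, so the potential terms converge. Thus $K_{\rm av}(v(t))\le K_{\rm av}(v(t_0))$, and exchanging the two times gives equality.

**Lemma 3.1 (stability).** *Let $w$ be a solution on $J\ni s$ with $S_J(w)\le B$. Let $v$ be a maximal solution of the same equation, with $\|v(s)\|_{\mathcal E},\|w(s)\|_{\mathcal E}\le B$. Put $z=e^{i(t-s)\Delta}(v(s)-w(s))$. If $\|z\|_{\mathcal S(J)}\le\eta$ and $\eta$ is small in terms of $B$, then $v$ exists on $J$ and*
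$$\|v-w-z\|_{L^\infty\mathcal E\cap\mathcal S(J)}=o_\eta(1),$$
*uniformly for fixed $B$.*

*Proof.* On an interval where $S(v)\le B+1$, both solutions are bounded in $\mathcal S$. Divide it into $O_B(1)$ pieces on which $S(v)+S(w)$ is small. Then (B) and (3.1) give $\|v-w\|_{L^p_{t,x}L^2_y}\lesssim_B\eta$, and interpolation gives $S(v-w)\lesssim_B\eta^{1/4}$. By continuity these bounds hold on all of $J$.

Let $\partial$ be a derivative occurring in the norm of $\mathcal E$, and let $\gamma=\min(1,q)$. Then
$$|\partial(\mathcal F(v)-\mathcal F(w))|_0\lesssim|v|_*^q|\partial(v-w)|_0+|v-w|_*^\gamma(|v|_*+|w|_*)^{q-\gamma}|\partial w|_0.$$
The last term is $O_B(\eta^{\gamma/4})$ in $L^{p'}_{t,x}$. The same subdivision gives $\|v-w\|_{\mathcal S}=o_\eta(1)$. The difference of the nonlinearities and its derivatives are therefore small in $L^{p'}_{t,x}L^2_y$, and (B) finishes the proof. ∎

We will use the following observation twice. Suppose solutions $v_n$ on intervals $J_n$ are bounded in $L^\infty\mathcal E_0\cap\mathcal S_0$. Extend them by zero, and suppose $v_n(t)\rightharpoonup v(t)$ in $\mathcal E_0$ for every $t$. Then
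$$v_n\to v\quad\text{in }L^{q+1}_{\rm loc}(\mathbb R^{1+d};H^{3/4}_y).\tag{3.3}$$
Indeed, $P_{\le\lambda}v_n(t,x)$ is uniformly bounded and weakly convergent in $H^1_y$, hence convergent in $H^{3/4}_y$. Dominated convergence and local smoothing give convergence in $L^2_{\rm loc}$. The $L^p$ bound then gives (3.3), since $q+1<p$.

**Lemma 3.2 (weak limits).** *Let $v_n$ be solutions on $[0,T]$, with $S_{[0,T]}(v_n)$ bounded and $v_n(0)\rightharpoonup\phi$ in $\mathcal E_0$. Suppose that their nonlinearities are*

(a) *all equal to $F$, or of the form $F_{\tau_n+\mu_nt}$ with $\mu_n\to\infty$; or*

(b) *of the form $F_{\tau_n+t}$ with $\tau_n\to\tau$ modulo $2\pi$.*

*Let $v$ have data $\phi$ and nonlinearity $F$ in case (a), or $F_{\tau+t}$ in case (b). Then $v$ exists on $[0,T]$, $v_n(t)\rightharpoonup v(t)$ uniformly in $t$, and $S_{[0,T]}(v)\le\liminf S_{[0,T]}(v_n)$.*

*Proof.* Duhamel's formula shows that $v_n$ is weakly equicontinuous. So a subsequence converges weakly, uniformly in $t$, to some $v\in L^\infty\mathcal E_0\cap\mathcal S_0$. By (3.1) and (3.3), replacing $v_n$ by $v$ in the $n$th nonlinearity produces an error tending to zero in $L^1_{\rm loc}L^2_y$.

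The $n$th nonlinearity evaluated at $v$ converges in distributions to the asserted limit. For step functions this follows from continuity and periodicity of $s\mapsto F_s(a)$. The general case follows by approximation and (3.1). The nonlinearities are bounded in $L^{p'}_{t,x}L^2_y$, so we may pass to the limit in Duhamel's formula. Uniqueness and Fatou's lemma complete the proof. ∎

**Lemma 3.3 (concentration).** *Let $v_n$ be solutions on compact intervals $J_n$, bounded in $L^\infty\mathcal E_0$, with $S_{J_n}(v_n)=1$. Along a subsequence there are $t_n\in J_n$ and symmetries $\mathsf g_n$ such that $\mathsf g_n^{-1}v_n(t_n)$ has a nonzero weak limit.*

*Proof.* Let $z_n$ be the free solution that agrees with $v_n$ at the left endpoint of $J_n$. Then $S_{J_n}(z_n)>\eta_0$. The Fourier modes in $y$ of size greater than $k$ contribute $O(k^{-1/4})$. So along a subsequence one fixed mode has $L^p(J_n\times\mathbb R^d)$ norm bounded below.

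Apply (C) to this mode. The free evolution of one profile has $L^p$ norm bounded below on the rescaled and shifted intervals $J_n$. These intervals must therefore meet a fixed bounded set. Hence there are frames $(t_n,\mathsf g_n)$, with $t_n\in J_n$, in which $z_n^\sharp(0)$ has a nonzero weak limit.

If the lemma failed, the zero extensions of $v_n^\sharp$ would tend weakly to zero at every time. By (3.3), their nonlinearities would tend weakly to zero in $L^{p'}_{t,x}L^2_y$. Duhamel's formula would give $v_n^\sharp(0)-z_n^\sharp(0)\rightharpoonup0$, a contradiction. ∎

## 4. Critical solutions

Fix $A>0$. We treat two cases together.

* **Case R:** equation (R), spaces $(\mathcal E_0,\mathcal S_0)$, and $D=M+\kappa Y+\kappa^{-1}(Y-b)_+$.
* **Case W:** equation (W), spaces $(\mathcal E_1,\mathcal S_1)$, and $D=M+\kappa Y+\kappa^{-1}(Y-b)_++(X-A)_+$.

Put $D_0=c+\kappa b$. Choose $\kappa>0$ so small that $D(f)\le D_0$ implies that $f$ is admissible. Define
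$$\Lambda(\alpha)=\sup\Big\{S_J(v):J\text{ compact},\ v\text{ a solution on }J,\ \sup_JD(v(t))\le\alpha\Big\},$$
and let $D_*=\sup\{\alpha:\Lambda(\alpha)<\infty\}$. The small data theory gives $D_*>0$.

**Proposition 4.1.** *In both cases $D_*>D_0$. In particular, $\Lambda(D_0)<\infty$.*

The proof occupies Sections 4–7. Assume that $D_*\le D_0$. In Case W we may use the proposition for Case R, whose proof does not depend on Case W. Call a forward maximal solution on $[0,T_+)$ *critical* if
$$\sup_tD(v(t))\le D_*,\qquad S_{[0,T_+)}(v)=\infty.$$
Let $Z$ range over the quadratic forms occurring in $D$: these are $M,Y$, and also $X$ in Case W. Write $Z(\cdot,\cdot)$ for the associated sesquilinear forms.

**Lemma 4.2.** *Given $\delta\in(0,D_*)$ and $B$, there are $\eta,C>0$ with the following property. Let $v$ be a solution on $J=[s,s']$ with $\sup_JD(v)\le D_*+\eta$. Suppose $z=e^{i(t-s)\Delta}\psi$ satisfies*
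$$M(\psi)\ge\delta,\qquad\|\psi\|_{\mathcal E}\le B,\qquad\|z\|_{\mathcal S(J)}\le\eta,\qquad|Z(v(s)-\psi,\psi)|\le\eta\ \text{ for each }Z.$$
*Then $S_J(v)\le C$.*

*Proof.* Let $w$ be the solution with $w(s)=v(s)-\psi$. Then $D(w(s))\le D_*-\delta+O(\eta)$. As long as $D(w)\le D_*-\delta/2$, we have $S(w)\le\Lambda(D_*-\delta/2)<\infty$. On that interval Lemma 3.1 gives $v=w+z+o_\eta(1)$ in $L^\infty\mathcal E\cap\mathcal S$.

By Duhamel's formula, $Z(w(t),z(t))=Z(w(s),\psi)+O(\|z\|_{\mathcal S})$. Therefore
$$Z(v(t))=Z(w(t))+Z(\psi)+o_\eta(1),$$
and so $D(w(t))\le D_*-\delta+o_\eta(1)$. For small $\eta$, continuity extends these bounds to all of $J$. ∎

**Lemma 4.3.** *Let $v_n$ be solutions on $[t_n,T_n]$ such that*
$$\limsup_n\sup_tD(v_n(t))\le D_*,\qquad S_{[t_n,T_n]}(v_n)\to\infty,\qquad\mathsf g_n^{-1}v_n(t_n)\rightharpoonup\phi\ne0.$$
*Pass to a subsequence. In Case W we may take the $\mathsf g_n$ to be translations, after changing $\phi$. The limit solution $v$ with data $\phi$ is critical, and Lemma 3.2 applies to the framed solutions $v_n^\sharp$ on every $[0,T]\subset[0,T_+(v))$. Moreover, $v_n^\sharp(0)\to\phi$ strongly in $\mathcal E_0$ in Case R, and in $L^2_{x,y}$ in Case W.*

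*Proof.* In Case W, $\|(N_n\nabla+i\xi_n)v_n^\sharp(0)\|_2$ is bounded. This forces $N_n+|\xi_n|$ to be bounded; otherwise dividing by it and passing to the limit would give $\phi=0$. If $N_n$ has a positive limit, replace $\mathsf g_n$ by its translation part and assume that the time shifts converge modulo $2\pi$. If $N_n\to0$, the limit equation is (R). In all cases let $v$ be the maximal solution of the limit equation with data $\phi$.

Let $T\le T_+(v)$ satisfy $S_{[0,T)}(v)<\infty$. We claim that $S(v_n^\sharp)$ is bounded on the intersection of $[0,T)$ with the rescaled interval $[t_n,T_n]$.

The set $\{e^{-it\Delta}v(t):0\le t<T\}$ is precompact in $\mathcal E_0$. Choose a sharp frequency projection $\Pi=1_{|\zeta|\le R}$ with $M(\Pi v(t))\ge M(\phi)/2$ on $[0,T)$. By precompactness, $[0,T)$ has a finite partition into intervals $[s_j,s_{j+1})$ on which
$$z_j=e^{i(t-s_j)\Delta}\Pi v(s_j)$$
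has $\mathcal S_0$ norm as small as we wish. Return $z_j$ to the original frame. In Case W its $\mathcal E_1$ and $\mathcal S_1$ norms are at most $C_R$ times its $\mathcal E_0$ and $\mathcal S_0$ norms, because $N_n$ and $\xi_n$ are bounded. So we can meet the first three conditions of Lemma 4.2 with $\delta=M(\phi)/2$.

Suppose the claim holds up to $s_j$. Since the total norms diverge, $s_j$ lies in the rescaled interval for large $n$. Lemma 3.2 gives $v_n^\sharp(s_j)\rightharpoonup v(s_j)$. In the frame, each $Z$ is given by a Fourier multiplier, and $\Pi v(s_j)$ and $(1-\Pi)v(s_j)$ have disjoint Fourier supports. Thus the last condition of Lemma 4.2 holds for large $n$. That lemma proves the claim up to $s_{j+1}$, and the claim follows by induction.

If $S_{[0,T_+)}(v)$ were finite, we could take $T=T_+=\infty$ and contradict the hypothesis. So it is infinite. In Case W this excludes $N_n\to0$, by Proposition 4.1 for Case R. The claim also shows that Lemma 3.2 applies on compact subintervals of $[0,T_+)$.

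Finally, let $\epsilon=\lim M(v_n)-M(\phi)$ in Case W. In Case R add $\kappa(\lim Y(v_n)-Y(\phi))$. Conservation and weak lower semicontinuity give $D(v(t))\le D_*-\epsilon$ for all $t$. The definition of $D_*$ forces $\epsilon=0$, which is the asserted strong convergence. ∎

By the definition of $D_*$, there are solutions with $\sup D\le D_*+1/n$ and $S\to\infty$. Apply Lemma 3.3 on their initial subintervals with $S=1$, and then Lemma 4.3. This shows that a critical solution exists.

For any critical solution $v$, partition $[0,T_+)$ into intervals $J_k=[t_k,t_{k+1})$, $k\ge0$, with $S_{J_k}(v)=1$. Put $N_k=|J_k|^{-1/2}$.

**Lemma 4.4.** *Let $v$ be critical.*

(W) *In Case W, $T_+=\infty$ and $\{v(t):t\ge0\}$ is precompact in $L^2_{x,y}$ modulo translations in $x$.*

(R) *In Case R, there are $\xi_k,x_k\in\mathbb R^d$ such that the solutions $v^{(k)}$ in the frames $(t_k;N_k,\xi_k,x_k)$ form a precompact subset of $C([0,1];\mathcal E_0)\cap\mathcal S_0([0,1])$. Moreover,*
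$$N_{k+1}\sim N_k,\qquad|\xi_{k+1}-\xi_k|\lesssim N_k.\tag{4.1}$$

*Proof.* Given $k_n\to\infty$, apply Lemma 3.3 on the closure of $J_{k_n-1}$, and then Lemma 4.3. We obtain frames and a critical limit $v^\infty$. Choose $T<T_+(v^\infty)$ with $S_{[0,T]}(v^\infty)>3$. By lower semicontinuity, the rescaled $J_{k_n}$ lies in $[0,T]$ for large $n$.

In Case W, $v$ is bounded in $\mathcal E_1$, hence global. For any $s_n\in J_{k_n}$, translates of $v(s_n)$ converge weakly along a subsequence to some $v^\infty(s)$. The masses agree, so the convergence is strong in $L^2$.

In Case R, choose $x_k$ and $\xi_k$ to be coordinatewise medians of the mass densities of $v(t_k)$ in space and in frequency. By Lemma 3.1, the framed solutions converge in $C([0,T];\mathcal E_0)\cap\mathcal S_0$. The rescaled $J_{k_n}$ have $S=1$, so their lengths are bounded below. The rescaled medians are bounded by compactness. Hence the frames defining $v^{(k_n)}$ differ from these frames by bounded parameters, and a subsequence of $v^{(k_n)}$ converges.

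Finally, $v^{(k)}(1)$ and $v^{(k+1)}(0)$ lie in a compact subset of $L^2\setminus\{0\}$. Up to a phase, they differ by a symmetry with scale $N_{k+1}/N_k$ and frequency $(\xi_{k+1}-\xi_k)/N_k$. Symmetries whose parameters leave every compact set tend weakly to zero. This proves (4.1). ∎

## 5. An interaction Morawetz inequality

Let $w$ be Hilbert-space-valued with $(i\partial_t+\Delta)w=-\Phi$. Put $\rho=\langle w,w\rangle$ and $\mathbf j=2\operatorname{Im}\langle\nabla w,w\rangle$. Direct differentiation gives
$$\begin{aligned}\partial_t\rho&=-\operatorname{div}\mathbf j-2\operatorname{Im}\langle\Phi,w\rangle,\\ \partial_t\mathbf j_k&=\partial_k\Delta\rho-4\sum_l\partial_l\operatorname{Re}\langle\partial_kw,\partial_lw\rangle+2\partial_k\operatorname{Re}\langle\Phi,w\rangle-4\operatorname{Re}\langle\Phi,\partial_kw\rangle.\end{aligned}\tag{5.1}$$

Now let $v$ be a solution of (W) or (R) that is admissible at all times, and use the $L^2_y$ inner product. Take $w=v_{\le\lambda}$, which is also admissible. Then $\Phi=\mathcal F(w)+e$, where
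$$e=\mathcal F(v)_{\le\lambda}-\mathcal F(w).$$
The source terms in (5.1) become $R_0$ and $\frac8{dp}\nabla\mathcal G(w)+R_1$, with
$$R_0=-2\operatorname{Im}\langle e,w\rangle,\qquad R_1=2\nabla\operatorname{Re}\langle e,w\rangle-4\operatorname{Re}\langle e,\nabla w\rangle.$$
For a positive Lipschitz function $r(t)$, set
$$a(z)=\sqrt{r^2+|z|^2},\qquad\chi=(r/a)^{3/2},\qquad\mathcal I(t)=\iint\nabla a(x-x')\cdot\mathbf j(x)\,\rho(x')\,dx\,dx'.$$

**Lemma 5.1.** *For almost every $t$,*
$$\mathcal I'\ge\frac8{pr}\iint\big(\theta^{-1}\chi(x-x')^p-1\big)\mathcal G(w(x))\rho(x')\,dx\,dx'-\frac C{r^3}-\frac{C(r')^2}r+\mathcal R,\tag{5.2}$$
*where*
$$\mathcal R=\iint\nabla a(x-x')\cdot\big(R_1(x)\rho(x')+\mathbf j(x)R_0(x')\big)\,dx\,dx'.$$

*Proof.* Let $\mathbf u=\mathbf j/\rho$ where $\rho>0$, and $\mathbf u=0$ elsewhere. Put $\mathsf D=\nabla-\frac i2\mathbf u$. Then
$$4\operatorname{Re}\langle\partial_kw,\partial_lw\rangle=\rho\,\mathbf u_k\mathbf u_l+4T_{kl},\qquad T_{kl}=\operatorname{Re}\langle\mathsf D_kw,\mathsf D_lw\rangle,$$
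and the matrix $T$ is positive semidefinite.

Write $z=x-x'$, $H=\nabla^2a(z)$ and $\mathbf d=\mathbf u(x)-\mathbf u(x')$. We have $\partial_r\nabla a=-Hz/r$. Using (5.1), integrating by parts and symmetrizing in $x,x'$, we obtain
$$\begin{aligned}\mathcal I'={}&\iint\Big(\tfrac12H\mathbf d\cdot\mathbf d-\frac{r'}{2r}Hz\cdot\mathbf d\Big)\rho(x)\rho(x')\\&+\iint\Big(4H:T(x)-\frac8{dp}\Delta a\;\mathcal G(w(x))-\Delta^2a\;\rho(x)\Big)\rho(x')+\mathcal R.\end{aligned}$$
The weight satisfies
$$H\ge r^{-1}\chi^2\,\mathrm{Id},\qquad Hz\cdot z\le r,\qquad\Delta a\le d/r,\qquad|\Delta^2a|\lesssim r^{-3}.$$
Completing the square bounds the first integral below by $-C(r')^2/r$.

For the second integral fix $x'$ and $s$, and put $f(x,y)=\chi(x-x')\,|U_sw(x,y)|$. This function is admissible. Since $\mathbf u$ is real and independent of $y$, the diamagnetic inequality gives $\big|\nabla|U_sw|\big|\le|U_s\mathsf Dw|$ almost everywhere. Hence (2.1) yields
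$$\frac2{p\theta}\int\chi^pG_s(w)\,dx\le X(f)\le\int\chi^2|\mathsf Dw|_0^2\,dx-\int\chi\,\Delta\chi\,\rho\,dx\le\int\chi^2\operatorname{tr}T\,dx+Cr^{-2}.$$
The right side does not depend on $s$, so the inequality also holds with $G$ in place of $G_s$. Substitution gives (5.2). ∎

**Exclusion of Case W.** Let $v$ be critical and let $r$ be constant. On compact time intervals, $e\to0$ in $L^{p'}_{t,x}L^2_y$ as $\lambda\to\infty$, while $w$ stays bounded in $L^\infty\mathcal E_1\cap\mathcal S_1$. So the time-integrated form of (5.2) holds for $v$ itself, with $\mathcal R=0$.

Let $u$ be the corresponding solution of (NLS), so that $\mathcal G(v)=\int|u|^p\,dy$. By Lemma 4.4, the periodicity of $U_t$ and the $H^1$ bound, the orbit of $u$ is precompact in $L^2\cap L^p$ modulo translations. Its mass is a positive constant, so $\inf_t\|u(t)\|_p>0$. Write
$$\theta^{-1}\chi^p-1=(\theta^{-1}-1)-\theta^{-1}(1-\chi^p).\tag{5.3}$$
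By compactness, $\iint(1-\chi^p)\mathcal G(v(x))\rho(x')\to0$ as $r\to\infty$, uniformly in $t$. For large fixed $r$ we get $\mathcal I(T)-\mathcal I(0)\gtrsim T/r$. This is impossible, since $|\mathcal I|\lesssim X(v)^{1/2}\lesssim1$.

It remains to exclude Case R.

## 6. A long-time estimate for the averaged equation

Let $v$ be a critical solution of (R), with the parameters of Lemma 4.4. Constants may depend on $v$. For $t\in J_k$ put
$$\xi(t)=\xi_k,\qquad\tilde v(t,x)=e^{-ix\cdot\xi(t)}v(t,x).$$
In Sections 6 and 7 we use the following norm $|\cdot|$ on functions of $y$, weight $W$, and spacetime spaces.

| | norm | $W$ | $\mathcal Z$ | $\mathcal Y$ |
|---|---|---|---|---|
| $d\le2$ | $H^1_y$ | $\lvert v\rvert_1^q$ | $L^p_{t,x}$ | $L^{p/q}_{t,x}$ |
| $d\ge3$ | $L^2_y$ | $(\mathsf M\lvert v\rvert_1)^q$ | $L^2_tL_x^{2d/(d-2)}$ | $L^\infty_tL_x^{d/2}$ |

Here $\mathsf M$ is the Hardy–Littlewood maximal operator in $x$. In both cases
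$$|F(a)-F(a')|\lesssim(|a|_1^q+|a'|_1^q)\,|a-a'|.\tag{6.1}$$
For $d\le2$ this holds because $q$ is an even integer and $H^1(\mathbb T)$ is an algebra. Hölder's inequality gives $\|V^{1/2}f\|_{L^2_{t,x}}\le\|V\|_{\mathcal Y}^{1/2}\|f\|_{\mathcal Z}$ for $V\ge0$.

With $\langle x\rangle=(1+|x|^2)^{1/2}$, define
$$\omega_\lambda(x)=\lambda^d\langle\lambda x\rangle^{-d-3},\qquad W_\lambda=W+\omega_\lambda*W,$$
$$\beta_\lambda(t,x)^2=\int\omega_\lambda(x-x')\,|\tilde v(t,x)-\tilde v(t,x')|^2\,dx',\qquad\Omega_\lambda(t)=\int W\beta_\lambda^2\,dx.$$
The quantity $\Omega_\lambda$ is invariant under Galilean transformations, which shift all the $\xi_k$ by the same vector.

From $\omega_\lambda*\omega_\lambda\lesssim\omega_\lambda$ and the triangle inequality we get $\omega_\lambda*W_\lambda\lesssim W_\lambda$ and $\omega_\lambda*\beta_\lambda^2\lesssim\beta_\lambda^2$. In particular, convolution with a kernel that is $O(\omega_\lambda)$ is bounded on $L^2(W_\lambda)$, and by duality on $L^2(W_\lambda^{-1})$. Also
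$$\int W_\lambda\beta_\lambda^2\,dx\lesssim\Omega_\lambda,\qquad|v|_1^q+|v_{\le\lambda}|_1^q\lesssim W_\lambda.\tag{6.2}$$
The second bound follows from Jensen's inequality if $d\le2$, and from the definition of $W$ if $d\ge3$.

**Lemma 6.1.** *Suppose $|\xi(t)|\le\lambda/4\le\lambda'\le\lambda$. Then, at time $t$,*
$$|v_{>\lambda'}|+\lambda^{-1}|(\nabla-i\xi(t))v_{\le\lambda}|\lesssim\beta_\lambda,\tag{6.3}$$
$$\int W_\lambda^{-1}|F(v)_{>\lambda'}|^2\,dx\lesssim\Omega_\lambda,\tag{6.4}$$
$$\big\|P_{\le\lambda/8}\operatorname{Im}\langle F(v)_{\le\lambda},v_{\le\lambda}\rangle\big\|_{L^1_x}\lesssim\Omega_\lambda.\tag{6.5}$$
*For $d\le2$, (6.5) also holds with the $H^1_y$ inner product.*

*Proof.* The operators in (6.3) annihilate $e^{ix\cdot\xi(t)}$. Apart from a multiple of the identity, their kernels are $O(\omega_\lambda)$. Cauchy–Schwarz gives (6.3). In the same way, (6.1) gives
$$|F(v)_{>\lambda'}(x)|^2\lesssim W_\lambda(x)\int\omega_\lambda(x-x')\big(W(x)+W(x')\big)|\tilde v(x)-\tilde v(x')|^2\,dx'.$$
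Dividing by $W_\lambda$, integrating and using symmetry proves (6.4).

Abbreviate $F=F(v)$. For either inner product $\operatorname{Im}\langle F,v\rangle=0$, by (3.2). Considering Fourier supports, we see that the function in (6.5) equals
$$P_{\le\lambda/8}\operatorname{Im}\Big(\langle F_{>\lambda},v_{>\lambda}\rangle-\langle F_{>\lambda},v_{>\lambda/4}\rangle-\langle F_{>\lambda/4},v_{>\lambda}\rangle\Big).$$
Now apply (6.2)–(6.4) and Cauchy–Schwarz. ∎

### A linear estimate

Call $\sigma\ge0$ on $J\times\mathbb R$ an *$L$-slow weight* if, with $\Sigma(t,s)=\int_{-\infty}^s\sigma(t,s')\,ds'$,
$$\sigma(t,s)\lesssim\langle L(s-s')\rangle^2\sigma(t,s'),\qquad|\partial_s^2\sigma|\lesssim L^2\sigma,\qquad\Sigma\lesssim1,\qquad|\partial_t\Sigma|\lesssim L\sigma+\mu.$$
Here $\mu$ is a positive measure on $J$, independent of $s$, with $\mu(J)\lesssim1$. We allow finitely many jumps in time, recorded by atoms of $\mu$. The first and third conditions imply $\sigma\lesssim L$.

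**Lemma 6.2.** *Let $J$ be compact, $0<\delta<1$, and let $L/\lambda$ be sufficiently small. Suppose $0<V\lesssim V_1+V_2$, where $V_1,V_2\ge0$,*
$$\|V_1\|_{\mathcal Y(J)}\lesssim\delta,\qquad V_2(t,x)\lesssim\delta\lambda\,\sigma_j(t,x_j)\quad(j=1,\dots,d),\tag{6.6}$$
*and the $\sigma_j$ are $L$-slow weights. If $(i\partial_t+\Delta)f=g$ and $f$ has frequencies $|\zeta|\ge\lambda/4$, then for every $t_0\in J$,*
$$\|f\|_{L^\infty_tL^2_x}+\delta^{-1/2}\|V^{1/2}f\|_{L^2_{t,x}}\lesssim\|f(t_0)\|_2+\delta^{1/2}\|V^{-1/2}g\|_{L^2_{t,x}}.\tag{6.7}$$
*The constant is independent of $J,\delta,L,\lambda$.*

*Proof.* Adding $L\langle Ls\rangle^{-2}$, we may assume $\sigma_j>0$. Decompose $P_{>\lambda/8}=\sum_{j,\nu}\Pi_{j,\nu}$ smoothly, where $\nu\gtrsim\lambda$ is dyadic and $\Pi_{j,\nu}$ localizes to $|\zeta_j|\sim|\zeta|\sim\nu$. Put
$$\|h\|_{\mathcal L_{j,\nu}}=\nu^{1/2}\|\sigma_j(t,x_j)^{1/2}h\|_{L^2_{t,x}}.$$
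Since $\sigma_j$ varies slowly, convolution with a Schwartz kernel at scale $\nu^{-1}$ is uniformly bounded on this space and on its dual. In particular, $\|\partial_jh\|_{\mathcal L_{j,\nu}}\sim\nu\|h\|_{\mathcal L_{j,\nu}}$ when $h$ has the frequency support of $\Pi_{j,\nu}$.

Let such an $h$ solve $(i\partial_t+\Delta)h=g_0$. Differentiate $\int\Sigma_j(t,x_j)\operatorname{Im}\langle\partial_jh,h\rangle\,dx$ using (5.1). The terms not involving $g_0$ are
$$2\int\sigma_j|\partial_jh|^2-\frac12\int\partial_s^2\sigma_j\,|h|^2+\int\partial_t\Sigma_j\operatorname{Im}\langle\partial_jh,h\rangle.$$
Since $L\ll\nu$, the first term absorbs the second and the $L\sigma_j$ part of the third. After integration in time, the measure $\mu$ and the boundary terms contribute $O(\nu\|h\|^2_{L^\infty L^2})$. Combining this with the mass identity, we get
$$\|h\|_{\mathcal L_{j,\nu}}^2+\|h\|_{L^\infty L^2}^2\lesssim\|h(t_0)\|_2^2+\iint|g_0|\big(|h|+\nu^{-1}|\partial_jh|\big).$$

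Thus the localized free evolution maps $L^2$ to $\mathcal L_{j,\nu}$. The localized forward and backward Duhamel operators map $\mathcal L'_{j,\nu}$ to $\mathcal L_{j,\nu}\cap L^\infty L^2$. Using (B) to bound $\|h\|_{\mathcal Z}$, we see that they also map $\mathcal Z'$ to $\mathcal L_{j,\nu}$. By duality they map $\mathcal L'_{j,\nu}$ to $\mathcal Z$.

Split $g=g_1+g_2$ with $|g_l|\lesssim V_l^{1/2}V^{-1/2}|g|$. Let $B$ be the right side of (6.7). By (6.6),
$$\|g_1\|_{\mathcal Z'}\lesssim B,\qquad\|g_2\|_{\mathcal L'_{j,\nu}}\lesssim(\lambda/\nu)^{1/2}B.$$
Apply $P_{>\lambda/8}$ to Duhamel's formula. Use (B) for the data and $g_1$, and sum over $j,\nu$ for $g_2$. This gives $\|f\|_{L^\infty L^2\cap\mathcal Z}\lesssim B$. The mapping properties above also give $\|\Pi_{j,\nu}f\|_{\mathcal L_{j,\nu}}\lesssim B$. Finally,
$$\delta^{-1/2}\|V^{1/2}f\|_{L^2}\lesssim\|f\|_{\mathcal Z}+\sum_{j,\nu}(\lambda/\nu)^{1/2}\|\Pi_{j,\nu}f\|_{\mathcal L_{j,\nu}}\lesssim B.\qquad∎$$

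**Lemma 6.3.** *For each $\delta\in(0,1)$ there is $\eta\in(0,\frac12)$ with the following property. Let $L=\eta\lambda$, and let $J$ be a compact interval such that*
$$|\xi(t)|\le L/4\ \text{ a.e. on }J,\qquad\sum_{k:\,|J_k\cap J|>0}N_k\le L,\qquad\int_J\Omega_L\,dt\le\delta^{p/q}.\tag{6.8}$$
*Then (6.7) holds with $V=W_\lambda+W_\lambda(\cdot-h)$ for every $h\in\mathbb R^d$ with $|h|\le1/\lambda$. The constant is independent of $\delta$.*

*Proof.* Convolution with $\omega_\lambda$ and translation by $h$ preserve the bounds (6.6). So it suffices to split $W$.

*Suppose $d\ge3$.* By Lemma 4.4 and the maximal inequality, the rescaled weights $W(t)$ form a precompact subset of $L^{d/2}$. Put $x(t)=x_k+2(t-t_k)\xi_k$ on $J_k$. Then, on $J_k$,
$$W\le V_1+C_\delta N_k^2\langle N_k(x-x(t))\rangle^{-2},\qquad\|V_1\|_{\mathcal Y}\le\delta.$$
Take $\sigma_j(t,s)=L^{-1}N_k^2\langle N_k(s-x(t)_j)\rangle^{-2}$ on $J_k$. By (6.8), $N_k\le L$, the centre moves with speed at most $L$, and the jumps of $\Sigma_j$ have total size $O(\sum N_k/L)=O(1)$. So $\sigma_j$ is $L$-slow, and (6.6) holds once $C_\delta\eta\le\delta$.

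*Suppose $d\le2$.* Put $w=v_{\le L}$, $V_1=|v_{>L}|^q$ and $V_2=|w|^q$. By (6.2) and (6.3),
$$\|V_1\|_{\mathcal Y}^{p/q}=\iint|v_{>L}|^p\lesssim\iint W_L\beta_L^2\lesssim\delta^{p/q}.$$
Choose $\vartheta(s)\sim\langle s\rangle^{-2}$ with $|\vartheta''|\lesssim\vartheta$ and with Fourier support in $(-\frac18,\frac18)$. For example, convolve $\langle s\rangle^{-2}$ with a nonzero, nonnegative Schwartz function having such Fourier support. Define
$$\sigma_j(t,s)=\int L\vartheta(L(s-x_j))\,|w(t,x)|^2\,dx.$$
The first three conditions for an $L$-slow weight are immediate.

The identity $w=P_{\le2L}w$ gives $|w|^2+L^{-2}|\nabla w|^2\lesssim\omega_L*|w|^2$. Compute $\partial_t\Sigma_j$ from the first line of (5.1), with the $H^1_y$ inner product. By the bound just stated, the current contributes $O(L\sigma_j)$. The source is tested against a bounded function with frequencies $|\zeta|<L/8$, so by (6.5) it contributes $O(\Omega_L(t))$. Hence $\sigma_j$ is $L$-slow.

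The same bound gives $|w(x)|^2\lesssim L^{d-1}\sigma_j(x_j)$. Bernstein's inequality gives $|w|^{q-2}\lesssim L^{2-d}$. Therefore $V_2\lesssim L\sigma_j$, and (6.6) holds once $\eta\le\delta$. ∎

### Induction on frequency

For a finite set $I$ of consecutive indices, write
$$J_I=\bigcup_{k\in I}J_k,\qquad\mathcal N_I=\sum_{k\in I}N_k,\qquad N_I^*=\max_{k\in I}N_k.$$

**Proposition 6.4.** *For each $\delta>0$ there is $C_\delta$ such that, for all $I$ and all $\lambda>0$,*
$$\int_{J_I}\Omega_\lambda\,dt\le\Big(\delta+C_\delta\frac{N_I^*}\lambda\Big)\Big(1+\frac{\mathcal N_I}\lambda\Big).$$

*Proof.* Drop the subscript on $\mathcal N_I$ and $N_I^*$. Put
$$\mathbf\Omega(\lambda)=\int_{J_I}\Omega_\lambda\,dt,\qquad\mathbf B(\lambda)=\int_{J_I}\int W_\lambda|P_{>\lambda}\tilde v|^2\,dx\,dt.$$
By Hölder's inequality each $J_k$ contributes $O(1)$ to both. In particular,
$$C_*=\sup_{\lambda>0}\frac{\mathbf\Omega(\lambda)}{1+\mathcal N/\lambda}<\infty.$$

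*Step 1.* We show that
$$\mathbf\Omega(\lambda)^{1/2}\lesssim\sum_{l\ge0}2^{-l}\,\mathbf B(2^{-l}\lambda)^{1/2}.\tag{6.9}$$
Decompose $\tilde v$ into $P_{>\lambda}\tilde v$ and the pieces $f=(P_{\le\nu}-P_{\le\nu/2})\tilde v$ with $\nu=2^{-l}\lambda$. The first part contributes $O(\mathbf B(\lambda)^{1/2})$.

Put $H=\omega_\nu*|P_{>\nu/4}\tilde v|^2$. For $|h|\le1/\nu$ we have $|f(x)-f(x-h)|^2\lesssim\nu^2|h|^2H(x)$. For $|h|>1/\nu$ we have $|f(x)-f(x-h)|^2\lesssim H(x)+H(x-h)$ and $\omega_\lambda(h)\lesssim8^{-l}\omega_\nu(h)$. Hence
$$\int\omega_\lambda(h)|f(x)-f(x-h)|^2\,dh\lesssim4^{-l}H(x).$$
Since $\iint WH\lesssim\mathbf B(\nu/4)$, Minkowski's inequality gives (6.9).

*Step 2.* Fix $\delta\in(0,1)$, take $\eta$ from Lemma 6.3, and put $L=\eta\lambda$. Let $\epsilon>0$ be small. Call $J_k$ *bad* if $N_k>\epsilon L$, and let $n(\lambda)$ be the number of bad intervals in $J_I$. They contribute $O(n(\lambda))$ to $\mathbf B(\lambda)$.

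Group the other intervals into consecutive blocks on which $\sum N_k$ is at most a small fixed multiple of $L$. By (4.1), on each block a Galilean transformation achieves $|\xi(t)|\le L/4$. Subdivide the blocks further in time to obtain the last condition of (6.8). This can be done with
$$O\big(1+n(\lambda)+\mathcal N/L+\delta^{-p/q}\mathbf\Omega(L)\big)$$
intervals $J$.

On each such $J$, after the Galilean transformation, $e^{ix\cdot\xi(t)}P_{>\lambda}\tilde v$ equals $v_{>\lambda/4}$ minus its convolution with a kernel that is $O(\omega_\lambda)$. So (6.7) and (6.4) give
$$\int_J\int W_\lambda|P_{>\lambda}\tilde v|^2\lesssim\int_J\int W_\lambda|v_{>\lambda/4}|^2\lesssim\|v_{>\lambda/4}\|^2_{L^\infty(J;L^2)}+\delta^2\int_J\Omega_\lambda.$$
Here $|\xi_k|\le\lambda/8$ and $N_k\le\epsilon\lambda$. By Lemma 4.4, the first term on the right tends to zero uniformly as $\epsilon\to0$.

Sum over $J$, and choose $\epsilon$ small in terms of $\delta$ and $\eta$ only. We obtain
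$$\begin{aligned}\mathbf B(\lambda)&\lesssim\delta^2\big(\mathbf\Omega(\lambda)+\eta\,\mathbf\Omega(\eta\lambda)+1+\mathcal N/\lambda\big)+n(\lambda)\\&\lesssim\delta^2(1+C_*)(1+\mathcal N/\lambda)+n(\lambda).\end{aligned}$$

*Step 3.* We have $n(\lambda)\le\mathcal N/(\epsilon\eta\lambda)$, and $n(\lambda)=0$ if $\epsilon\eta\lambda\ge N^*$. Substituting into (6.9) and summing the geometric series gives
$$\mathbf\Omega(\lambda)\le\Big(C\delta^2(1+C_*)+C_\delta\min(1,N^*/\lambda)\Big)(1+\mathcal N/\lambda),$$
with $C$ independent of $\delta$ and $I$. One fixed small $\delta$ shows that $C_*\lesssim1$, uniformly in $I$. Inserting this bound in the same inequality proves the proposition. ∎

## 7. Exclusion of Case R

### 7.1. The ratios $\mathcal N_I/N_I^*$ are unbounded

Take a sequence of sets $I$ with $N_I^*/\mathcal N_I\to0$. The notation $o(\cdot)$ refers to this sequence. Put $\lambda=C_0\mathcal N_I$. For large fixed $C_0$, (4.1) and a Galilean transformation give $|\xi(t)|\le\lambda/4$ on $J_I$. Proposition 6.4 gives
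$$\int_{J_I}\Omega_\lambda\,dt=o(1).\tag{7.1}$$
Use the notation of Section 5, with $w=v_{\le\lambda}$. In the frame of $J_k$, the operators $P_{\le\lambda}$ tend strongly to the identity, uniformly in $k\in I$. By Lemma 4.4, uniformly in $k\in I$,
$$\|w-v\|_{L^\infty\mathcal E_0\cap\mathcal S_0(J_k)}+\|e\|_{L^{p'}(J_k\times\mathbb R^d;L^2_y)}+\lambda^{-1}\|(\nabla-i\xi_k)w\|_{L^\infty(J_k;L^2)}=o(1).\tag{7.2}$$

**Choice of radius.** This is a version of Dodson's smoothing procedure. Fix an integer $\ell$, and call any $\ell$ consecutive indices in $I$ a *window*. Windows exist because $\#I\to\infty$. Define
$$n_k=\max_{\text{windows }\mathcal W\ni k}\ \min_{j\in\mathcal W}N_j.$$
By (4.1), $C^{-\ell}N_k\le n_k\le N_k$.

Suppose $n_k<n_{k+1}$. A window realizing $n_{k+1}$ must start at $k+1$. Shifting it one step left gives $n_k\ge\min(N_k,n_{k+1})$, so $n_k=N_k$. The case $n_k>n_{k+1}$ is symmetric. Thus $n_{k+1}\sim n_k$ always, and $n_k\sim N_k$ whenever $n_{k+1}\ne n_k$. These constants are independent of $\ell$.

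Each set $\{k:n_k>s\}$ is a union of windows, so each of its components has at least $\ell$ elements. Counting endpoints and integrating in $s$ gives
$$\sum|n_{k+1}-n_k|\le\frac2\ell\sum n_k.$$

Let $n(t)$ interpolate the values $n(t_k)=n_k$ linearly, and be constant on the last interval. Put $r(t)=R/n(t)$ with $R\ge1$. On $J_k$ we have $r^{-1}\sim n_k/R\lesssim N_k$. Since $|J_k|=N_k^{-2}$,
$$\int_{J_I}r^{-3}\,dt\lesssim R^{-3}\sum n_k,\qquad\int_{J_I}\frac{(r')^2}r\,dt\lesssim R\sum\frac{N_k^2|n_{k+1}-n_k|^2}{n_k^3}\lesssim\frac R\ell\sum n_k.\tag{7.3}$$

**Main term.** Lemma 4.4 and (7.2) give $\int_{J_k}\iint G(w(x))\rho(x')\gtrsim1$. Since $rN_k\gtrsim R$, they also give
$$\int_{J_k}\iint(1-\chi^p)\,G(w(x))\rho(x')\le o_{R\to\infty}(1)+o(1),$$
uniformly in $k$ and $\ell$. Use (5.3). For large $R$, and far enough along the sequence, the first term of (5.2) has time integral at least $\gamma R^{-1}\sum n_k$. Here $\gamma>0$ is independent of $R$ and $\ell$.

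**Boundary terms.** Since $\nabla a$ is odd, we may replace $\mathbf j$ by $\mathbf j-2\xi(t)\rho$ in $\mathcal I$. Then (7.2) gives $\sup|\mathcal I|=o(\lambda)$.

**Truncation errors.** Suppose $|\varphi|\lesssim1$, and $|\nabla\varphi|\lesssim N_k$ on $J_k$. Then $\|P_{>\lambda/8}\varphi\|_\infty\lesssim N_k/\lambda$ there. Note that $R_0=-2\operatorname{Im}\langle F(v)_{\le\lambda},w\rangle$. By (6.5), (7.1) and (7.2),
$$\int_{J_I}\Big|\int\varphi R_0\,dx\Big|\,dt\lesssim\int_{J_I}\Omega_\lambda\,dt+\sum_{k\in I}\frac{N_k}\lambda\|R_0\|_{L^1(J_k\times\mathbb R^d)}=o(1).\tag{7.4}$$

Since $\|\mathbf j\|_{L^1_x}\lesssim\lambda$, we may apply (7.4) to $\varphi(x')=\lambda^{-1}\int\nabla a(x-x')\cdot\mathbf j(x)\,dx$. So the $R_0$ part of $\int\mathcal R\,dt$ is $o(\lambda)$.

The other part is $\iint\varphi\cdot R_1\,dx\,dt$ with $\varphi=\nabla a*\rho$, which satisfies the same bounds. Write
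$$R_1=2\nabla\operatorname{Re}\langle e,w\rangle+2\xi(t)R_0-4\operatorname{Re}\langle e,(\nabla-i\xi(t))w\rangle.$$
After integration by parts, the first term contributes $\sum_kN_k\,o(1)=o(\lambda)$, by (7.2). The second contributes $o(\lambda)$ by (7.4). For the third, (6.1) and (6.2) give
$$|e|\lesssim|F(v)_{>\lambda}|+W_\lambda|v_{>\lambda}|.$$
By (6.2)–(6.4), it contributes $O(\lambda\int_{J_I}\Omega_\lambda)=o(\lambda)$.

**Conclusion.** Integrating (5.2) and using (7.3), we find
$$\Big(\frac\gamma R-\frac C{R^3}-\frac{CR}\ell\Big)\sum_{k\in I}n_k\le o(\lambda).$$
Fix $R$ and then $\ell$ so that the bracket is positive. Since $\sum n_k\ge C^{-\ell}\lambda/C_0$, this is a contradiction.

### 7.2. The ratios $\mathcal N_I/N_I^*$ are bounded

We first reduce to a critical solution with
$$\sum_{k\ge0}N_k<\infty.\tag{7.5}$$
This is immediate if $N_k$ is bounded. Otherwise choose $k_n\to\infty$ with $N_{k_n}=\max_{k\le k_n}N_k$ and $v^{(k_n)}(0)\to\phi$ in $\mathcal E_0$.

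The solution of (R) with data $\phi$ has infinite $S$ norm backward in time. If it did not, Lemma 3.1 would bound $S_{[0,t_{k_n}]}(v)^p=k_n$. By Lemma 3.1 again, its successive backward intervals with $S=1$ are the limits of the rescaled intervals $J_{k_n-1},J_{k_n-2},\dots$. Their frequency scales are summable, because $\sum_{k\le k_n}N_k\lesssim N_{k_n}$. Reversing time gives a critical solution satisfying (7.5). We call it $v$ and apply Lemma 4.4 and Section 6 to it.

Now $T_+=\infty$. By (4.1) and a Galilean transformation, we may assume $\xi_k\to0$. Since also $N_k\to0$, compactness gives
$$\|v_{>1}(t)\|_{\mathcal E_0}+\|\nabla v_{\le1}(t)\|_{\mathcal E_0}\to0\qquad(t\to\infty).\tag{7.6}$$
Proposition 6.4 gives $\int_0^\infty\Omega_\lambda\,dt<\infty$ for every $\lambda$. Put $\varepsilon_T^2=\int_T^\infty\Omega_1\,dt$, so that $\varepsilon_T\to0$.

Take $\lambda=1$ and a small fixed $\delta$ in Lemma 6.3. For large $T$, every interval $[T,T']$ satisfies (6.8). Fix $h\in\mathbb R^d$ with $0<|h|\le1$, let $\tau_h$ be translation by $h$, and put $V=W_1+\tau_hW_1$. Below, $\|\cdot\|$ is the $L^2$ norm on $[T,T']\times\mathbb R^d$, and $o(1)$ refers to $T'\to\infty$. By (6.4), (7.6), and (6.7) with $t_0=T'$,
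$$\|V^{-1/2}F(v)_{>1}\|\lesssim\varepsilon_T,\qquad\|V^{1/2}v_{>1}\|\lesssim\varepsilon_T+o(1).\tag{7.7}$$

Let $f=(\tau_h-1)v_{>1}$ and $g=-(\tau_h-1)F(v)_{>1}$, so that $(i\partial_t+\Delta)f=g$. With $\mathsf d_h=e^{ih\cdot\xi(t)}\tau_h-1$, we have
$$\tau_h-1=e^{-ih\cdot\xi(t)}\mathsf d_h+\big(e^{-ih\cdot\xi(t)}-1\big).$$
By (6.1), $|\mathsf d_hF(v)|\lesssim V|\mathsf d_hv|$. Also $P_{>1}$ is bounded on $L^2(V^{-1})$, since $\omega_1*V\lesssim V$. Hence
$$\|V^{-1/2}g\|\lesssim\|V^{1/2}\mathsf d_hv\|+|h|\varepsilon_T.$$

For the high frequencies, $|\mathsf d_hv_{>1}|\le|f|+|h||v_{>1}|$. The operator $\mathsf d_hP_{\le1}$ has kernel $O(|h|\omega_1)$ and annihilates $e^{ix\cdot\xi(t)}$. Thus
$$|\mathsf d_hv_{\le1}(x)|\lesssim|h|\min\big(\beta_1(x),\beta_1(x-h)\big).$$
Together with (6.2) and (7.7), this gives
$$\|V^{-1/2}g\|\lesssim\|V^{1/2}f\|+|h|\varepsilon_T+o(1).$$

Insert this in (6.7), again with $t_0=T'$. The quantity $\|V^{1/2}f\|$ is finite, because $v\in\mathcal S_0([T,T'])$, and it can be absorbed for small $\delta$. Letting $T'\to\infty$, we obtain
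$$\sup_{t\ge T}\|(\tau_h-1)v_{>1}(t)\|_2\lesssim|h|\varepsilon_T.$$
So $v(t)\in\mathcal E_1$ for large $t$, and by (7.6), $X(v(t))\to0$.

On the other hand, apply (2.1) to $U_sv(t)$ and average in $s$. This gives
$$0<(1-\theta)X(v(t))\le K_{\rm av}(v(t))\le X(v(t)).$$
Since $K_{\rm av}$ is conserved, $X(v(t))$ cannot tend to zero. This excludes Case R and completes the proof of Proposition 4.1. ∎

Since (R) conserves $M$ and $Y$, we have also shown that every solution of (R) with data in $L^2_xH^1_y$, mass $c\in(0,c_Q)$ and $Y<2m_c$ is global and scatters.

## 8. Proofs of the theorems

**Proof of Theorem 1.** Choose $t_0$ and $0<b<2m_c$ such that $Y(u(t))\le b$ on $[t_0,T_+)$. By Lemma 2.1,
$$(1-\theta)X(u(t))\le K(u(t))\le2E(u_0).$$
So $X(u(t))\le A$ on this interval for some $A>0$. The solution $v=U_{-t}u$ of (W) then satisfies $D(v(t))\le D_0$. Proposition 4.1 gives $S_{[t_0,T_+)}(v)<\infty$. By the local theory, $T_+=\infty$ and
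$$e^{-it\Delta}v(t)=e^{-it(\Delta+\partial_y^2)}u(t)$$
converges in $H^1$. ∎

**Proof of Theorem 2.** Since $E<m_c$, the quantity $K(u(t))$ never vanishes, so it has constant sign. If it is positive, then $Y(u(t))<2E<2m_c$ for all $t$. Theorem 1 applies in both time directions.

Suppose it is negative and $u$ scatters in one direction, with asymptotic state $u_\infty$. Then $M(u_\infty)=c>0$. Free $H^1$ waves tend to zero in $L^p(\mathbb R^d\times\mathbb T)$, by density and the dispersive estimate in $x$. Hence $K(u(t))\to X(u_\infty)>0$, a contradiction. ∎

**Proof of Theorem 3.** The virial identity, which follows from (5.1), reads $\mathcal V''=8K(u)$. Put $\Pi=(\mathcal V')^2/(16\mathcal V)$. Then
$$\min_{\alpha\in\mathbb R}K(e^{i\alpha|x|^2}u)=\min_{\alpha\in\mathbb R}\big(K(u)+\alpha\mathcal V'+4\alpha^2\mathcal V\big)=K(u)-\Pi,\qquad\Pi'=\frac{\mathcal V'}{\mathcal V}\big(K(u)-\Pi\big).$$
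Let $[0,T)\subset[0,T_+)$ be the maximal interval on which $Y(u(t))<2m_c$. Multiplication by $e^{i\alpha|x|^2}$ preserves $M$ and $Y$. So Lemma 2.1 gives $K(u)>\Pi\ge0$ on $[0,T)$. Consequently $\mathcal V'>0$ on $(0,T)$, and $\Pi$ is strictly increasing.

Fix $t_1\in(0,T)$. For $t_1\le t<T$,
$$Y(u(t))=2E-K(u(t))<2E-\Pi(t_1)<2E-\Pi(0)\le2m_c.$$
By continuity $T=T_+$, and Theorem 1 applies. ∎
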